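\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
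	\z@{.5\linespacing\@plus.7\linespacing}{.5\linespacing}%
	{\normalfont\scshape\centering}}
\makeatother

\begin{document}

\title[Interacting Particles in Electric Quantum Walks]{Localization of Interacting Particles\\in Electric Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that localization in one-dimensional electric quantum walks survives interactions. Fix any number of particles, any coin with non-zero reflection coefficient, and any finite-range interaction phase. Then for almost every field the walk has pure point spectrum, its center of mass is dynamically localized, and each particle obeys a polylogarithmic light cone. No parameter is assumed to be small. Along the rational approximations of almost every field, the maximal velocity is stretched-exponentially small in the period. The results hold for a general class of few-body walks.
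\end{abstract}

\maketitle

\section{Introduction}

An electric field can stop a quantum particle on a lattice from spreading. Interactions, on the other hand, tend to destroy localization, and periodic driving removes the conservation of energy. Can the field still confine the particles when both are present? In this paper we answer this question for any fixed number of particles.

We work with quantum walks, that is, with discrete-time unitary dynamics of finite range. Electric walks were introduced in \cite{ewalks} and realized with trapped atoms in \cite{Genske}. For a single walker much is known. In a rational field of period $m$ transport is ballistic but very slow. An exponential bound on the velocity was found in \cite{AS}, its exact value $|a|^m$ for split-step walks with transmission coefficient $a$ in \cite{ACSW}, and matching Lieb--Robinson bounds in \cite{ACS}. Extremely well approximable fields give singular continuous spectrum \cite{ewalks}, and almost every field gives Anderson localization \cite{CW}. These results rest on explicit formulas for products of $2\times2$ matrices.

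No such formulas are available for interacting walkers, and there are good reasons to doubt that localization persists. The field does not detune processes that conserve the sum of the positions. Processes that change this sum by a large amount can be nearly resonant too, since quasi-energy is only defined modulo $2\pi$. Moreover, interacting walkers bind into molecules, which are quantum walkers in their own right \cite{molecules}. Suitably designed molecules move ballistically in every field, see Remark \ref{rem:sharp}.

Our main result is that none of this leads to delocalization in the standard models. For every particle number, every coin with $|a|<1$ and every finite-range interaction phase, almost every field produces pure point spectrum, dynamical localization of the center of mass, and a polylogarithmic light cone for each particle. We also show that the strong suppression of transport in rational fields persists. To our knowledge these are the first localization theorems for interacting electric walks.

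The closest earlier work is that of De Roeck, Hannani, Lerose and Vandenbosch \cite{DHLV}, who prove pure point spectrum for $N$ interacting particles with a \emph{time-independent} Stark Hamiltonian; see \cite{SKK} for propagation bounds in such static chains. There, energy conservation pins the center of mass and the spectrum is countable. In our setting the spectrum is the whole unit circle, and pinning the center of mass is the main difficulty. Few-body localization is also known for random potentials at large disorder or weak interaction \cite{AW,CS}, and for two quasi-periodic particles at large coupling \cite{BK}. These proofs are perturbative.

The central idea of our proof is the following. A conducting channel gives a solution of the eigenvalue equation that is outgoing on the right and incoming on the left. Both of these boundary conditions depend holomorphically on $q=e^{i\Phi}$ \emph{inside} the unit disc, where $\Phi$ is the field. A channel that is open for a positive measure set of fields would therefore survive analytic continuation to $q=0$, where it is excluded by a short computation. Several ingredients have well-known precursors. Evaluation at the center of the disc recalls Herman's trick \cite{Herman}, and complex frequencies are a classical tool for small divisors \cite{MS}. We use the first-return Schur functions of \cite{BGVW} and their factorization \cite{Khrushchev}. Proposition \ref{prop:noac} is a version of the principle that absolutely continuous spectrum is reflectionless \cite{Kotani,Remling,BRS}. Double resonances are removed by varying the frequency, as in \cite{BG}, and the last step is a cluster induction as in \cite{DHLV}.

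The paper is organized as follows. Section \ref{sec:model} defines the models and states the results. Section \ref{sec:cone} proves the light cone by induction on the particle number. Section \ref{sec:rest} derives localization and the velocity bound from it. The Appendix verifies that shift-coin and split-step walks belong to the general class treated in the proofs.

\section{Model and results}\label{sec:model}

\subsection{Interacting electric walks}

A single walker lives in $\ell^2(\bbZ)\otimes\bbC^2$, with basis $\delta_n^\pm$. Let $Q$ be the position operator and $P_\pm$ the projections onto the two internal states. The shift $S_\pm$ maps $\delta_n^\pm$ to $\delta_{n\pm1}^\pm$ and fixes $\delta_n^\mp$. We set $S=S_+S_-$ and use the coin
\[
\mathsf C=\begin{bmatrix}a&b\\-\bar b&\bar a\end{bmatrix},\qquad |a|^2+|b|^2=1,
\]
at every site. As in \cite{ACSW}, the \emph{shift-coin} and \emph{split-step} walks in the field $\Phi\in[0,2\pi)$ are
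\[
\mathsf U_\Phi=e^{i\Phi Q}S\mathsf C,\qquad \mathsf W_\Phi=e^{i\Phi(2Q+P_-)}S_+\mathsf CS_-\mathsf C .
\]

For $N$ walkers we take the $N$-fold tensor product, with positions $Q_1,\dots,Q_N$. Let $\varphi:\bbZ\times\{\pm\}^2\to\bbR$ be any finitely supported function. The interaction $\mathcal I$ multiplies $\delta_{n_1}^{s_1}\otimes\dots\otimes\delta_{n_N}^{s_N}$ by
\[
\exp\Big(i\sum_{j<k}\varphi(n_j-n_k,s_j,s_k)\Big).
\]
The collision phase of \cite{molecules} is an example. The \emph{interacting electric walks} are
\begin{equation}\label{eq:models}
U_\Phi=\mathcal I\,\mathsf U_\Phi^{\otimes N}\qquad\text{or}\qquad U_\Phi=\mathcal I\,\mathsf W_\Phi^{\otimes N}.
\end{equation}
If $\varphi$ is symmetric under particle exchange, all results restrict to bosons and to fermions.

\subsection{Localization and the speed limit}

Write $X=Q_1+\dots+Q_N$, so that $X/N$ is the center of mass. For $x,y\in\bbZ^N$ let $U(y,x)$ be the corresponding matrix block of $U$, and let $|x|=\max_j|x_j|$. The symbol $1_{\{\cdots\}}$ denotes the projection onto the configurations that satisfy the condition in braces.

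\begin{theorem}\label{thm:main}
Let $N\in\bbN$, $|a|<1$ and $\varphi$ be arbitrary. For Lebesgue-almost every $\Phi$ there are $C,c>0$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U_\Phi$ has pure point spectrum.
\item The center of mass is dynamically localized: for all $k,l\in\bbZ$ and all Borel functions $h$ with $|h|\le1$,
\[
\big\|1_{\{X=k\}}\,h(U_\Phi)\,1_{\{X=l\}}\big\|\le Ce^{-|k-l|^c}.
\]
\item For all $t\in\bbZ$ and all $x\ne y$ in $\bbZ^N$,
\[
\|U_\Phi^t(y,x)\|\le C\,|t|\,e^{-|x-y|^c}.
\]
\end{enumerate}
\end{theorem}

By (a), every state stays in a bounded region for all times, up to an arbitrarily small error. By (b), (c) and the Schur test, the Heisenberg positions satisfy
\[
\sup_t\|X(t)-X\|<\infty,\qquad \|Q_j(t)-Q_j\|\le C\log^C(2+|t|).
\]
These are operator norm bounds, so they are uniform in the initial state.

For rational fields we consider the \emph{maximal velocity}
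\[
v(U)=\max_j\ \sup_{\psi\in\dom(Q_j),\,\|\psi\|=1}\ \limsup_{t\to\infty}\frac1t\|Q_jU^t\psi\|.
\]

\begin{theorem}\label{thm:rational}
In the setting of Theorem \ref{thm:main}, for almost every $\Phi$ there are $c>0$ and $m_0$ such that
\[
v(U_{2\pi p/m})\le e^{-m^c}
\]
for every reduced fraction $p/m$ with $m\ge m_0$ and $|\Phi-2\pi p/m|\le m^{-1/2}$.
\end{theorem}

In particular, this covers all but finitely many continued fraction approximants of $\Phi/2\pi$.

\subsection{Few-body walks}

The proofs use only four properties of the models. Fix $d,\kappa\in\bbN$. For each non-empty $A\subset\{1,\dots,N\}$ let $V_A$ be a unitary on $\bigotimes_{j\in A}\ell^2(\bbZ;\bbC^d)$, and let $X_A=\sum_{j\in A}x_j$. We call this family a \emph{few-body walk} if, for every $A$:
\begin{enumerate}[label=(A\arabic*)]
\item $V_A(y,x)=0$ for $|x-y|>\kappa$.
\item $V_A$ commutes with the translation $T_A$ by $(2,\dots,2)$.
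\item If $A=B\sqcup B'$ and $|x_j-x_k|>\kappa$ for all $j\in B$, $k\in B'$, then $V_A(\cdot,x)=(V_B\otimes V_{B'})(\cdot,x)$.
\item The compression of $V_A$ to the range of $1_{\{X_A\le0\}}$ is invertible.
\end{enumerate}
We set $U_A=e^{i\Phi X_A}V_A$ and drop the index when $A=\{1,\dots,N\}$. The walks $U_A$ with smaller $A$ are the \emph{proper subsystems}.

\begin{theorem}\label{thm:general}
The conclusions of Theorems \ref{thm:main} and \ref{thm:rational} hold for $U=e^{i\Phi X}V$, for every few-body walk.
\end{theorem}

The Appendix shows that Theorem \ref{thm:general} contains the models \eqref{eq:models}.

\begin{remark}\label{rem:sharp}
Condition (A4) cannot be dropped. It fails for $|a|=1$, where the walkers move freely. It can also be destroyed by an interaction: take two shift-coin walkers and switch off both coins whenever they occupy the same site. Then (A1)--(A3) hold, but $\delta_0^+\otimes\delta_0^+$ moves with speed one in every field. Nor can ``almost every'' be replaced by ``every irrational'', even for $N=1$ \cite{ewalks}. We do not obtain an arithmetic description of the exceptional fields, and we make no claim about positive particle density.
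\end{remark}

\section{Proof of the light cone}\label{sec:cone}

In this section we prove part (c) for few-body walks, by induction on $N$. The case $N=1$ is included; there are then no proper subsystems.

We denote by $\bbD$ the open unit disc and by $\bbT$ the unit circle, with normalized Lebesgue measure $|\cdot|$. Constants $C,c>0$ may change from line to line and may depend on the walk and on $\Phi$. The spectral measure of $U$ is $E$, and $\diam x=\max_{j,k}|x_j-x_k|$.

One step changes $X$ by at most $R=N\kappa$. Hence $U$ is block tridiagonal with respect to the \emph{slabs}
\[
\chi_n=1_{\{(2n-1)R<X\le(2n+1)R\}},\qquad n\in\bbZ .
\]
With $\CT=T^\kappa$ and $\omega=e^{2iR\Phi}$ we have the covariance
\begin{equation}\label{eq:cov}
\CT\chi_n\CT^{-1}=\chi_{n+1},\qquad \CT^{-1}U\CT=\omega U .
\end{equation}
Note that $\CK=\ran\chi_0$ is infinite-dimensional if $N\ge2$.

We use two standard facts from complex analysis.
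\begin{enumerate}[label=(F\arabic*)]
\item Let $\nu$ be a Hilbert space valued measure on $\bbT$ of finite total variation $\|\nu\|$. Its Cauchy integral has radial limits in norm from both sides almost everywhere. They exceed $\lambda$ in norm on a set of measure at most $C\|\nu\|/\lambda$. See \cite[Ch.~II]{Stein} and \cite[Ch.~6]{Yafaev}.
\item Let $g$ be holomorphic on a disc, with values in a Banach space and $\|g\|\le M$. Suppose $\|g\|\le\varepsilon M$, $\varepsilon\le1$, on a subset of a diameter that has at least a quarter of its length. Then $\|g\|\le\varepsilon^cM$ on the concentric disc of half the radius, with an absolute $c>0$. This is a form of the two-constants theorem \cite{Ransford}.
\end{enumerate}

\subsection{Separated clusters}

Call a walk \emph{$(L,\varepsilon)$-confined} if $\|U^t(y,x)\|\le\varepsilon|t|$ for all $t\in\bbZ$ and $|x-y|\ge L$. Since the left side is at most one, a bound $\varepsilon|t|^p$ with $p\ge1$ implies the bound $\varepsilon^{1/p}|t|$. Part (c) says that $U$ is $(L,Ce^{-L^c})$-confined for all $L\ge1$.

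\begin{lemma}\label{lem:cluster}
Let $\Phi$ be arbitrary, $L\ge\kappa$ and $\varepsilon\le1$. Suppose that all proper subsystems are $(L,\varepsilon)$-confined. Then, with $C,c$ depending only on $N$ and $\kappa$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|U^t(y,x)\|\le C\varepsilon^c|t|$ if $|x-y|\ge L$ and $\max(\diam x,\diam y)\ge5NL$.
\item If also $\|U^t(y,x)\|\le\varepsilon|t|$ for $|X(x)-X(y)|\ge L$, then $U$ is $(11NL,C\varepsilon^c)$-confined.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking adjoints we may assume $\diam x\ge5NL$. Then $x$ splits into two clusters $A,B$ at distance greater than $5L$. The walk $U'=U_A\otimes U_B$ is $(L,\varepsilon)$-confined. By (A3), $U^{\pm1}$ and $U'^{\pm1}$ agree on vectors supported within distance $L$ of $x$. For $t>0$ we use
\begin{equation}\label{eq:duhamel}
U^t-U'^t=\sum_{s=0}^{t-1}U^{t-1-s}(U-U')U'^s .
\end{equation}
At most $(2\kappa s+1)^N$ sites are reached in $s$ steps, so $\|(U^t-U'^t)1_{\{x\}}\|\le C\varepsilon t^{N+2}$. Negative times are treated in the same way. This proves (i). Part (ii) follows because $|x-y|\le\diam x+\diam y+|X(x)-X(y)|/N$.
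\end{proof}

The next lemma says that slowly spreading states have their spectral weight on a small set. Fix $K=4N+2$.

\begin{lemma}\label{lem:concentration}
For each integer $\ell\ge\kappa$ there are at most $C\ell^{2N}$ smooth functions $\theta_j:\bbR\to\bbR$ with $|\theta_j'|\le3N\ell$ and the following property. Let $\Sigma_\ell=\{e^{i\theta_j(\Phi)}\}_j$, and let $\Delta_\ell$ be its $\ell^{-K}$-neighborhood in $\bbT$. Let $\Pi\le\chi_0$ project onto a set of sites $x$ for which
\[
\|U^t(y,x)\|\le C_0\,t\,e^{-\ell^{c_0}}\qquad\text{for } t\ge0,\ |y-x|>\ell .
\]
Then $\|E(\bbT\setminus\Delta_\ell)\Pi\|\le Ce^{-\ell^c}$, with $C,c$ independent of $\ell$.
\end{lemma}

\begin{proof}
For $x$ in the slab $\chi_0$ let $\Lambda\subset\Lambda'$ be the cubes of radii $\ell$ and $\ell+\kappa$ around $x$. The walk $V$ maps the vectors supported in $\Lambda$ isometrically to vectors supported in $\Lambda'$. Extend this isometry to a unitary $\hat V_x$ on $\Lambda'$, and put $\hat U_x=e^{i\Phi X}\hat V_x$.

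Link two particles if $|x_j-x_k|\le2\ell+\kappa$. By (A2) and (A3), the isometry is determined up to translation by the connected components and by the configuration of each component modulo even translations. This leaves at most $C\ell^N$ possibilities, and we choose one extension for each. As $X(x)$ takes only $2R$ values, there are at most $C\ell^N$ matrices $\hat U_x$ up to translation, each of size at most $C\ell^N$. Let the $\theta_j$ be all their eigenphases, chosen analytic in $\Phi$. Each $\theta_j'$ is an expectation value of $X$ on $\Lambda'$, so $|\theta_j'|\le3N\ell$.

Let $M=\ell^{2K+1}$. Convolve the indicator function of the set of points at distance more than $\ell^{-K}/2$ from $\Sigma_\ell$ with the probability kernel proportional to $(1+\cos\theta)^M$. This gives a trigonometric polynomial $0\le p\le1$ of degree $M$. For large $\ell$ it satisfies $p\le e^{-c\ell}$ on $\Sigma_\ell$ and $p\ge1/2$ off $\Delta_\ell$.

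For $x$ as in the statement, the identity \eqref{eq:duhamel} gives $\|(U^t-\hat U_x^t)1_{\{x\}}\|\le Ct^{N+2}e^{-\ell^{c_0}}$. Applying this to the monomials of $z^Mp(z)$, we get $\|p(U)1_{\{x\}}\|\le Ce^{-\ell^c}$. Since $p(U)$ has range $\kappa M$, the Schur test gives $\|p(U)\Pi\|\le Ce^{-\ell^c}$. Finally, $\|E(\bbT\setminus\Delta_\ell)\Pi\|\le2\|p(U)\Pi\|$.
\end{proof}

We also need a partition of unity. Let $\alpha=\{A,B\}$ run over the splittings of the particles into two non-empty clusters, and write $V_\alpha=V_A\otimes V_B$. Every non-zero $x\in\bbR^N$ has $X(x)\ne0$ or $\diam x>0$. Hence there are real functions $\xi_+,\xi_-,\xi_\alpha$, smooth and homogeneous of degree zero on $\bbR^N\setminus\{0\}$, whose squares sum to one, such that
\begin{equation}\label{eq:partition}
\pm X(x)\ge c|x|\ \text{ on }\operatorname{supp}\xi_\pm,\qquad
\min_{j\in A,\,k\in B}|x_j-x_k|\ge c|x|\ \text{ on }\operatorname{supp}\xi_\alpha .
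\end{equation}
We set them to zero at the origin. As multiplication operators they commute, modulo compact operators, with every bounded operator of finite range. By (A3), $(V-V_\alpha)\xi_\alpha$ has finite rank.

\subsection{The Green function on a slab}

We now assume the induction hypothesis. Let $\CG$ be the set of fields for which all proper subsystems satisfy (c) and for which $|\omega^k-1|\ge ck^{-2}$ for some $c>0$ and all $k\ge1$. This set has full measure.

Put $G(z)=(z-U)^{-1}$ and $G_{nm}=\chi_nG\chi_m$. For $z\in\bbT$ we write $G_{nm}(z)=\lim_{r\downarrow1}G_{nm}(rz)$. By \eqref{eq:cov},
\begin{equation}\label{eq:covG}
\|G_{n+k,m+k}(z)\|=\|G_{nm}(\bar\omega^kz)\| .
\end{equation}
The following lemma shows that the slabs behave almost as if they were finite-dimensional.

\begin{lemma}\label{lem:green}
Let $\Phi\in\CG$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For almost every $z\in\bbT$ the limits $G_{nm}(z)$ exist in norm. The operator $G_{00}(z)$ lies in a norm-separable space of operators that does not depend on $z$ or $\Phi$. The density of the absolutely continuous part of $\chi_0E(\cdot)\chi_0$,
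\[
\varrho(z)=z\lim_{r\downarrow1}\big(G_{00}(rz)-G_{00}(z/r)\big),
\]
exists as a norm limit and is compact.
\item $|\{z\in\bbT:\|G_{nm}(z)\|>\lambda\}|\le C\lambda^{-c}$, uniformly in $n$ and $m$.
\item If $U$ has no absolutely continuous spectrum, then $\|G_{n0}\|\to0$ in measure along some sequence $n\to+\infty$, and along some sequence $n\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi_j=\chi_01_{\{\diam x\ge5N2^j\}}$. Choose continuous $\phi_j:\bbT\to[0,1]$ that equal one on $\Delta_{2^j}$ and vanish at distance more than $2\cdot2^{-jK}$ from $\Sigma_{2^j}$. By Lemmas \ref{lem:cluster}(i) and \ref{lem:concentration},
\begin{equation}\label{eq:far}
\|(1-\phi_j(U))\Pi_j\|\le C\exp(-2^{cj}).
\end{equation}
For a large integer $k$ define
\[
Z=\sum_{j\ge k}\phi_j(U)\prod_{k\le i<j}(1-\phi_i(U))\,\Pi_j,\qquad H=\chi_0-Z .
\]
Since $\Pi_j\le\Pi_{j-1}$, the term with index $j>k$ has norm at most $C\exp(-2^{c(j-1)})$. Thus $\|Z\|+\|H\|\le C$. Moreover, $H$ is the identity on $\ran(\chi_0-\Pi_k)$, and for $j\ge k$ the sum telescopes to
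\[
H(\Pi_j-\Pi_{j+1})=\prod_{k\le i\le j}(1-\phi_i(U))\,(\Pi_j-\Pi_{j+1}).
\]
The rank of $\chi_0-\Pi_j$ is at most $C2^{jN}$. So by \eqref{eq:far}, $H$ is Hilbert--Schmidt with $\|H\|_\HS^2\le C2^{kN}$.

Let $\mathcal B_k$ be the union over $j\ge k$ of the $3\cdot2^{-jK}$-neighborhoods of $\Sigma_{2^j}$. Then $|\mathcal B_k|\le C2^{-k}$. For $z\in\bbT\setminus\mathcal B_k$, both $G(rz)Z$ and $G(rz)^*Z$ converge in norm as $r\to1$, with the same limit from both sides. The limits have norm at most $C2^{kK}$. They lie in the closed linear span of the operators $U^t\Pi_j$, because continuous functions of $U$ are norm limits of trigonometric polynomials in $U$.

With $H_n=\CT^nH\CT^{-n}$ and $Z_n=\CT^nZ\CT^{-n}$ we have
\begin{equation}\label{eq:three}
G_{n0}=H_n^*GH+Z_n^*GH+\chi_nGZ .
\end{equation}
For $z\notin\mathcal B_k\cup\omega^n\mathcal B_k$, the last two terms have equal limits from both sides, of norm at most $C2^{kK}$. The first term is the Cauchy integral of the Hilbert--Schmidt valued measure $\nu_n=H_n^*E(\cdot)H$. With $\mu=\|E(\cdot)H\|_\HS^2$, its variation satisfies
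\begin{equation}\label{eq:variation}
|\nu_n|(\Delta)\le\mu(\bar\omega^n\Delta)^{1/2}\mu(\Delta)^{1/2}.
\end{equation}
So (F1) gives the existence of the limits and the compactness of $\varrho$. It also gives
\[
|\{\|G_{n0}\|>C2^{kK}\}|\le C2^{-k},
\]
which proves (ii) by \eqref{eq:covG}. For $n=0$ the first two terms in \eqref{eq:three} are compact. The third lies in the closed span of the operators $\chi_0U^t\Pi_j$, which are trigonometric polynomials in $\Phi$. This proves (i).

For (iii), fix $k$. For every $z\notin\mathcal B_k$ we have $\|\chi_nG(z)Z\|\to0$ and $\|Z^*G(z)\CT^{-n}H\|\to0$ as $|n|\to\infty$. Indeed, this is clear with $U^t\Pi_j$ in place of $G(z)Z$ or $G(z)^*Z$, since $H$ is compact. Hence the last two terms in \eqref{eq:three} tend to zero in measure outside $\mathcal B_k\cup\omega^n\mathcal B_k$.

If $\mu$ is singular, then for each $\varepsilon>0$ there is a finite union of arcs $O$ with $|O|<\varepsilon$ and $\mu(\bbT\setminus O)<\varepsilon$. By equidistribution, the average of $\mu(\bar\omega^nO)$ over $n$ is $|O|\mu(\bbT)$. So $\mu(\bar\omega^nO)\le2\varepsilon\mu(\bbT)$ for infinitely many $n$ of either sign. For these $n$, applying \eqref{eq:variation} to $O$ and to its complement gives $\|\nu_n\|\le C_k\sqrt\varepsilon$. Now use (F1), choosing first $k$, then $\varepsilon$, then $n$.
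\end{proof}

\subsection{Complex fields}

Let $X_\pm=\max(\pm X,0)$. We replace $e^{i\Phi}$ by $q\in\bbD$ and multiply the equation $q^XV\psi=z\psi$ by $q^{X_-}$. This leads to the bounded operator
\[
D(q,z)=q^{X_+}V-zq^{X_-},\qquad q\in\bbD,\ z\in\bbC^*=\bbC\setminus\{0\},
\]
which is holomorphic in $(q,z)$. Let $\bbD^*=\bbD\setminus\{0\}$, and let $\sigma(q)$ be the set of $z\in\bbC^*$ for which $D(q,z)$ is not invertible.

For $q\in\bbD^*$, the set $\sigma(q)$ is the non-zero spectrum of the closed operator $U_q=q^XV$, whose domain is $\dom(q^{-X_-})$. To see this, note that $U_q-z=q^{-X_-}D$. If $D$ is invertible, then
\begin{equation}\label{eq:resolvent}
(z-U_q)^{-1}=-D^{-1}q^{X_-}=z^{-1}\big(1-D^{-1}q^{X_+}V\big).
\end{equation}
Conversely, if $z-U_q$ is bijective, then $D$ is injective and its range contains $\dom(q^{-X_-})$. This space contains $h-DV^*h$ for every vector $h$, so $D$ is onto.

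The next proposition is the only place where (A4) is used.

\begin{prop}\label{prop:complex}
For every few-body walk there is a countable, relatively closed set $\CZ\subset\bbD^*$ such that $\sigma(q)$ is countable for all $q\in\bbD^*\setminus\CZ$.
\end{prop}

\begin{proof}
We use a separate induction on $N$.

\emph{Step 1: ladders.} Consider an $N$-particle walk and a $q$ for which $\sigma(q)$ is countable. Choose a circle $|z|=r$ that avoids $\sigma(q)$, and let $\Theta$ be the Riesz projection of $U_q$ for its interior. Since $T^{-1}U_qT=q^{2N}U_q$, the operator $\Theta_k=T^k\Theta T^{-k}$ is the Riesz projection for $|z|<r|q|^{2Nk}$. Put $\Xi_k=\Theta_k-\Theta_{k+1}$. The restriction $\mathsf M$ of $U_q$ to $\ran\Xi_0$ is bounded and invertible, with countable spectrum. On $\ran\Xi_k$, $U_q$ is unitarily equivalent to $q^{2Nk}\mathsf M$.

As $D$ is bounded and has finite range, the Combes--Thomas argument shows that $\|1_{\{X=i\}}D^{-1}1_{\{X=j\}}\|\le Ce^{-c|i-j|}$ on the circle. The two formulas in \eqref{eq:resolvent} then give
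\[
\|1_{\{X=i\}}\Theta1_{\{X=j\}}\|\le Ce^{-c|i-j|}|q|^{j_-},\qquad
\|1_{\{X=i\}}(1-\Theta)1_{\{X=j\}}\|\le Ce^{-c|i-j|}|q|^{j_+}.
\]
Hence $\sum_k\Xi_k=1$ strongly, and $\|1_{\{X=i\}}\Xi_k1_{\{X=j\}}\|\le Ce^{-c|i-j|}|q|^{|j-2Nk|}$. By the Schur test, all finite sums $\sum\pm\Xi_k$ are uniformly bounded. Averaging over the signs shows that
\begin{equation}\label{eq:equiv}
\|\psi\|^2\asymp\sum_k\|\Xi_k\psi\|^2\asymp\sum_k\|\Xi_k^*\psi\|^2 .
\end{equation}

\emph{Step 2: two clusters.} Let $\CZ'$ be the union of the exceptional sets of the proper subsystems. Let $q\notin\CZ'$ and $\alpha=\{A,B\}$. The equivalences \eqref{eq:equiv} also hold for the family $\Xi_k^A\otimes\Xi_l^B$, by applying the sign argument twice. On its ranges, $q^XV_\alpha$ acts as $q^m\mathsf M_A\otimes\mathsf M_B$ with $m=2|A|k+2|B|l$.

Let $z\in\bbC^*$ lie outside the countable set $q^\bbZ\spec(\mathsf M_A)\spec(\mathsf M_B)$. Then the operators $z-q^m\mathsf M_A\otimes\mathsf M_B$ have inverses that are bounded uniformly in $m$. So $z-q^XV_\alpha$ and its adjoint are bounded below on finitely supported vectors, which form a core for both. Thus $D_\alpha(q,z)=q^{X_+}V_\alpha-zq^{X_-}$ is invertible for all but countably many $z$.

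\emph{Step 3: the Fredholm property.} Let $\Omega$ be the set of $(q,z)$ with $q\in\bbD^*\setminus\CZ'$ for which every $D_\alpha(q,z)$ is invertible. It is open and dense. It is also connected, because its base $\bbD^*\setminus\CZ'$ and all its fibers are complements of countable sets in planar domains. By \eqref{eq:partition}, the operators $(D+z)\xi_+$, $(D-V)\xi_-$ and $(D-D_\alpha)\xi_\alpha$ are compact. Hence
\[
\sum_\alpha\xi_\alpha D_\alpha^{-1}\xi_\alpha-z^{-1}\xi_+^2+\xi_-V^*\xi_-
\]
is a two-sided inverse of $D$ modulo compact operators, and $D$ is Fredholm on $\Omega$.

\emph{Step 4: the center of the disc.} We have $D(0,z)=1_{\{X\le0\}}V-z1_{\{X\ge0\}}$. With respect to the splitting into $X\le0$ and $X>0$ this operator is block triangular. Its diagonal blocks are the compression of $V-z1_{\{X=0\}}$ and $-z$. By (A4) it is invertible for small $z\ne0$. So $D$ is invertible at some point of $\Omega$.

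By analytic Fredholm theory, the points of $\Omega$ where $D$ is not invertible form a proper analytic subset. The set $\CZ''$ of those $q$ whose entire fiber lies in this subset has no accumulation point in $\bbD^*\setminus\CZ'$. Every other fiber meets it in a discrete set. Take $\CZ=\CZ'\cup\CZ''$.
\end{proof}

\subsection{Schur functions and the return to real fields}

Let $\chi_+=\sum_{n>0}\chi_n$ and $\chi_-=\sum_{n<0}\chi_n$. Put
\[
P=1_{\{X>0\}},\qquad P'=V^*PV,
\]
and denote complementary projections by $\perp$. Both $P$ and $P'$ lie between $\chi_+$ and $\chi_++\chi_0$, so both commute with $\chi_0$.

Recall that if $\Gamma$ is a contraction and $\chi,\chi'$ are mutually orthogonal projections, then $\sum_{k\ge0}w^k\chi\Gamma(\chi'\Gamma)^k\chi$ is a contraction for $|w|<1$. For $|q|\le1$ we apply this to
\[
\Gamma_+=q^{X_+}PV,\qquad\Gamma_-=V^*q^{X_-}P^\perp .
\]
This gives contractions
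\[
f_\pm(q,w)=\sum_{k\ge0}w^k\chi_0\Gamma_\pm(\chi_\pm\Gamma_\pm)^k\chi_0
\]
on $\CK$. The coefficients are polynomials in $q$, so \emph{both} functions are holomorphic on $\bbD^2$. For $|q|<1$ the series also converge when $|w|=1$, since $\|\chi_+\Gamma_+\|,\|\Gamma_-\chi_-\|\le|q|$. For $z\in\bbT$ define $F(q,z):\CK\to P\CK\oplus P'^\perp\CK$ by
\begin{equation}\label{eq:F}
F(q,z)=\big(f_+(q,\bar z)-zP,\ \ P'^\perp-zf_-(q,z)\big).
\end{equation}

The operator $D$ is unitarily equivalent, by left multiplication, to
\[
(PD,V^*P^\perp D)=(\Gamma_+-zP,\ P'^\perp-z\Gamma_-).
\]
Its block on $\ran(\chi_++\chi_-)$ is $(\chi_+\Gamma_+\chi_+-z)\oplus(1-z\chi_-\Gamma_-\chi_-)$, which is invertible for $|q|<1=|z|$. The Schur complement of this block is $F$. Therefore
\begin{equation}\label{eq:FD}
F(q,z)\text{ is invertible}\iff D(q,z)\text{ is invertible}\qquad(q\in\bbD,\ z\in\bbT).
\end{equation}

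Now let $q=e^{i\Phi}$. Then $\Gamma_+=PU$ and $\Gamma_-=U^*P^\perp$. Consider the first-return function of the slab,
\[
f(w)=\sum_{k\ge0}w^k\chi_0U(\chi_0^\perp U)^k\chi_0 .
\]
An excursion from the slab stays on one side of it. Hence
\[
f_+(q,w)=Pf(w),\qquad f_-(q,w)=f(\bar w)^*P^\perp,\qquad Pf=fP'.
\]
The Schur complement formula gives
\begin{equation}\label{eq:Gf}
G_{00}(z)^{-1}=z-f(1/z),\qquad |z|>1,
\end{equation}
and so $\|G_{00}(z)^{-1}\|\le1+|z|$.

Let $\Phi\in\CG$. By Lemma \ref{lem:green}(i), for almost every $z\in\bbT$ the operator $G_{00}(z)$ is invertible and the boundary value $f=f(\bar z)$ exists in norm. Formula \eqref{eq:F} becomes
\begin{equation}\label{eq:Fboundary}
F(e^{i\Phi},z)=\big(Pf-zP,\ \ P'^\perp-zf^*P^\perp\big).
\end{equation}

\begin{prop}\label{prop:privalov}
For almost every $(\Phi,z)$ the operator \eqref{eq:Fboundary} is invertible.
\end{prop}

\begin{proof}
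From $\varrho=zG_{00}+\bar zG_{00}^*-1$ and \eqref{eq:Gf} we get
\[
\varrho=G_{00}(1-ff^*)G_{00}^*=G_{00}^*(1-f^*f)G_{00}.
\]
Since $\varrho$ is compact, $f$ is unitary modulo compact operators. Using $P^\perp f=fP'^\perp$, we see that modulo compact operators $F$ equals $(P,f^*P^\perp)(f-z)$. The first factor is unitary modulo compact operators and the second is invertible. So \eqref{eq:Fboundary} is Fredholm. By Lemma \ref{lem:green}(i) it takes its values in a fixed separable space.

The matrix elements of $f_\pm$ are bounded holomorphic functions on $\bbD^2$. Their radial limits in the first variable and in the second variable agree almost everywhere on $\bbT^2$, since both converge in $L^2(\bbT^2)$ to the same function. Thus for almost every $z$, \eqref{eq:Fboundary} is the weak boundary function of the bounded holomorphic function $F(\cdot,z)$. Being separably valued, it is Bochner integrable, and $F(\cdot,z)$ is its Poisson integral. Hence $F(\cdot,z)$ converges to it non-tangentially \emph{in norm}, at almost every point.

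Apply Proposition \ref{prop:complex} to a countable dense set of $q\in\bbD^*\setminus\CZ$. By \eqref{eq:FD}, for all but countably many $z$ the operator $F(q,z)$ is invertible for a dense set of $q\in\bbD$. Fix $z$ with all of the above properties. The boundary values then have index zero, as they are Fredholm and limits of invertible operators.

Suppose they fail to be invertible on a set of positive measure. Every Fredholm operator of index zero has a neighborhood $\mathcal O$ carrying a bounded holomorphic function $g$ that vanishes exactly at the non-invertible operators: take the determinant of a finite-dimensional Schur complement. By separability, a single $\mathcal O$ contains the non-invertible boundary values on a set of positive measure. Pass to a compact subset of positive measure and small diameter on which the non-tangential convergence is uniform. Then $F(q,z)\in\mathcal O$ on the union of the truncated Stolz angles with vertices in this subset.

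This union is a Jordan domain with rectifiable boundary. On it, $g\circ F(\cdot,z)$ is bounded and holomorphic, with boundary value zero on a set of positive length. By the Luzin--Privalov theorem \cite[Ch.~III]{Koosis}, such a function vanishes identically. This contradicts the density of the invertible values. Fubini's theorem completes the proof.
\end{proof}

\subsection{Absence of conducting channels}

\begin{prop}\label{prop:noac}
Let $\Phi\in\CG$, and suppose that \eqref{eq:Fboundary} is invertible for almost every $z$. Then $U$ has no absolutely continuous spectrum.
\end{prop}

\begin{proof}
Realize $\CH_{\rm ac}$ as a direct integral $\int^\oplus\CH_z\,dz\subset L^2(\bbT;\ell^2)$ on which $U$ is multiplication by $z$. There is a measurable family $\Psi(z):\ell^2\to\CK$, vanishing on $\CH_z^\perp$, with $\Psi\Psi^*=\varrho$ and
\[
u_t:=\chi_0U^t\psi=\int z^t\Psi(z)\psi(z)\,dz .
\]
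The operators $\Psi(z)$ are compact. Let $\mathcal E_s=\{z:\|\Psi(z)\|\le s\}$, and call $\psi\in\CH_{\rm ac}$ \emph{regular} if it is supported in some $\mathcal E_s$. For regular $\psi$ the function $u=\sum_tz^{-t}u_t=\Psi\psi$ lies in $L^2$. Regular vectors are dense, so by \eqref{eq:cov}, $\chi_nU^t\psi\to0$ as $|t|\to\infty$ for all $\psi\in\CH_{\rm ac}$ and all $n$.

The current $J=P'-P$ acts in $\CK$, and
\begin{equation}\label{eq:current}
\|PU^{t+1}\psi\|^2-\|PU^t\psi\|^2=\langle u_t,Ju_t\rangle .
\end{equation}
So the limits of $\|PU^t\psi\|^2$ as $t\to-\infty$ and $t\to+\infty$ exist for regular $\psi$, and hence for all $\psi\in\CH_{\rm ac}$. They are the quadratic forms of operators $0\le P^{\rm in},P^{\rm out}\le1$. These commute with $U$. They also commute with $\CT$, because the weight in each slab tends to zero. By Parseval's identity, $P^{\rm out}-P^{\rm in}$ is multiplication by $j=\Psi^*J\Psi$. Let $\mathcal R$ and $\mathcal R^\perp$ be its spectral subspaces for $[0,\infty)$ and $(-\infty,0)$. Both are invariant under $U^{\pm1}$ and $\CT^{\pm1}$.

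\emph{Step 1: there is no backscattering.} We claim that $P^{\rm in}=0$ and $P^{\rm out}=1$ on $\mathcal R$. It suffices to consider $\psi\in\mathcal R$ with $\|\psi(z)\|\le1$. Fix $s$ and put
\[
\psi_n=E(\mathcal E_s)\CT^n\psi,\qquad\tilde\Psi=1_{\mathcal E_s}\Psi\,1_{[0,\infty)}(j).
\]
Then $\|\psi_n(z)\|\le1$ and $\|\psi_n-\CT^n\psi\|^2\le|\bbT\setminus\mathcal E_s|$, and $\psi_n\to0$ weakly as $|n|\to\infty$. Also $\tilde\Psi$ is bounded and $\tilde\Psi^*J\tilde\Psi\ge0$. Let $\pi$ be the Riesz projection onto the span of $z^{-t}$, $t<0$. Summing \eqref{eq:current} over $t<0$ gives
\begin{equation}\label{eq:past}
\|P\psi_n\|^2-\langle\psi_n,P^{\rm in}\psi_n\rangle=\langle\pi\tilde\Psi\psi_n,J\pi\tilde\Psi\psi_n\rangle_{L^2}.
\end{equation}

We show that $[\pi,\tilde\Psi]\psi_n\to0$. Approximate $\tilde\Psi$ in $L^4$, with respect to the operator norm, by a trigonometric polynomial $p$ with compact coefficients. The commutator $[\pi,p]$ is compact, so $[\pi,p]\psi_n\to0$. Since $\pi$ is bounded on $L^4(\bbT;\ell^2)$, we also have $\|[\pi,\tilde\Psi-p]\psi_n\|_{L^2}\le C\|\tilde\Psi-p\|_{L^4}$.

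So the right side of \eqref{eq:past} equals $\langle\pi\psi_n,\tilde\Psi^*J\tilde\Psi\pi\psi_n\rangle+o(1)\ge-o(1)$. As $n\to-\infty$ we have $P\CT^n\psi\to0$, while $\langle\CT^n\psi,P^{\rm in}\CT^n\psi\rangle$ is constant. Letting $s\to\infty$ afterwards, we obtain $\langle\psi,P^{\rm in}\psi\rangle=0$. The same argument with $1-\pi$ and $n\to+\infty$ gives $\langle\psi,P^{\rm out}\psi\rangle=\|\psi\|^2$. Reversing all inequalities, we find $P^{\rm in}=1$ and $P^{\rm out}=0$ on $\mathcal R^\perp$.

\emph{Step 2: a channel gives a kernel.} Let $\psi\in\mathcal R$ be regular. By Step 1, $\chi_+U^t\psi\to0$ as $t\to-\infty$ and $\chi_-U^t\psi\to0$ as $t\to+\infty$. Iterate the identities
\[
PU^{t+1}\psi=\Gamma_+(\chi_0+\chi_+)U^t\psi,\qquad P'^\perp U^{t-1}\psi=\Gamma_-(\chi_0+\chi_-)U^t\psi,
\]
the first into the past and the second into the future. This gives
\[
Pu_{t+1}=\sum_{k\ge0}\chi_0\Gamma_+(\chi_+\Gamma_+)^ku_{t-k},\qquad
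P'^\perp u_{t-1}=\sum_{k\ge0}\chi_0\Gamma_-(\chi_-\Gamma_-)^ku_{t+k}.
\]
After Fourier transformation these read $zPu=Pfu$ and $P'^\perp u=zf^*P^\perp u$. That is, $Fu=0$ almost everywhere, and so $u=0$.

For regular $\psi\in\mathcal R^\perp$ the roles of past and future are exchanged, and we get
\[
P'u=zf^*Pu,\qquad P^\perp fu=zP^\perp u.
\]
Then $F^*(zPu,P'^\perp u)=(P'u-Pu)+(P'^\perp u-P^\perp u)=0$. Hence $Pu=P'^\perp u=0$, and the first equation gives $P'u=0$. Again $u=0$.

In both cases $\|PU^t\psi\|$ is constant by \eqref{eq:current}. By Step 1 its two limits are $0$ and $\|\psi\|$, so $\psi=0$.
\end{proof}

\subsection{Barriers}\label{sec:barriers}

Let $|z|=1+\eta$ with $0<\eta\le1$. Removing the slab $m$ disconnects the system. Hence the Schur complement formula gives $G_{nk}=G_{nm}G_{mm}^{-1}G_{mk}$ for $k<m<n$, and by \eqref{eq:Gf},
\begin{equation}\label{eq:submult}
\|G_{nk}\|\le3\|G_{nm}\|\,\|G_{mk}\| .
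\end{equation}
For $n\ge2$ let $U_{(n)}$ be the compression of $U$ to the slabs $1,\dots,n-1$. Define the transmission operator
\[
\tau_n(z)=\chi_nU(z-U_{(n)})^{-1}U\chi_0,
\]
where the inverse is extended by zero to the other slabs. Let $g$ be the first-return function of $\chi_0+\chi_n$, evaluated at $1/z$. It is a contraction with $\chi_ng\chi_0=\tau_n$. The analogue of \eqref{eq:Gf} gives $(z-\chi_ng\chi_n)G_{n0}=\tau_nG_{00}$. Therefore
\begin{equation}\label{eq:tau}
\|\tau_n\|\le9\|G_{n0}\|,\qquad\|G_{n0}\|\le\eta^{-2}\|\tau_n\| .
\end{equation}

By covariance, a barrier at one quasi-energy produces a barrier at every quasi-energy.

\begin{lemma}\label{lem:barrier}
Let $\Phi$ be arbitrary, $z_n\in\bbT$ and $0<\delta\le1$. Suppose that $\|\tau_n(z)\|\le\varepsilon$ for $|z-z_n|<\delta/2$, and that every point of $\bbT$ is at distance less than $\delta/4$ from one of $\omega,\dots,\omega^m$. Then
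\[
\|\chi_MU^t\chi_0\|\le C\delta^{-4}\varepsilon\,t^4\qquad\text{for all }M>m+n,\ t\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\eta=\delta/(4t)$ and $|z|=1+\eta$. There is $1\le k\le m$ with $|\bar\omega^kz-z_n|<\delta/2$. By \eqref{eq:covG}, \eqref{eq:submult} and \eqref{eq:tau},
\[
\|G_{M0}\|\le9\|G_{M,k+n}\|\,\|G_{k+n,k}\|\,\|G_{k0}\|\le9\eta^{-4}\varepsilon .
\]
Now integrate $z^tG_{M0}(z)$ over the circle $|z|=1+\eta$.
\end{proof}

\begin{lemma}\label{lem:nonres}
Let $\Phi\in\CG$. There are $K'>0$ and sets $\mathcal N_n\subset\bbT$ with $|\mathcal N_n|\to1$ such that, with $\delta_n=n^{-K'}$,
\[
\|(z-U_{(n)})^{-1}\|\le\delta_n^{-1}\qquad\text{whenever }\operatorname{dist}(z,\mathcal N_n)<10\delta_n .
\]
\end{lemma}

\begin{proof}
Let $\chi=\chi_0+\dots+\chi_n$. By Lemma \ref{lem:green}(ii) and a union bound, $\|\chi G(z)\chi\|\le n^C$ on a set $\mathcal N_n$ whose measure tends to one. Let $z\in\mathcal N_n$, and let $\psi$ be a unit vector in the slabs $1,\dots,n-1$ with $\|(z-U_{(n)})\psi\|=\varepsilon\le1$. Since $U$ is unitary,
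\[
\|(z-U)\psi\|^2=\varepsilon^2+1-\|U_{(n)}\psi\|^2\le3\varepsilon.
\]
As $\psi=\chi G(z)\chi(z-U)\psi$, we get $\varepsilon\ge n^{-2C}/3$. Since $U_{(n)}$ is a contraction and $|z|=1$, this lower bound implies invertibility. A Neumann series extends the estimate to nearby $z$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
By Propositions \ref{prop:privalov} and \ref{prop:noac}, for almost every $\Phi\in\CG$ there is no absolutely continuous spectrum. Fix such a $\Phi$. By Lemma \ref{lem:green}(ii), the integrals $\int\log^+\|G_{n0}\|\,dz$ are bounded in $n$. By part (iii) of that lemma, there is therefore $n_0\ge1$ with $\int\log(3\|G_{n_00}\|)\,dz<0$. From \eqref{eq:covG} and \eqref{eq:submult},
\[
3\|G_{kn_0,0}(z)\|\le\prod_{i=0}^{k-1}3\|G_{n_00}(\bar\omega^{in_0}z)\| .
\]
By the ergodic theorem there is $\gamma>0$ such that, for almost every $z\in\bbT$, $\|G_{n0}(z)\|\le e^{-\gamma n}$ for all large multiples $n$ of $n_0$.

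Let $n$ be a large multiple of $n_0$. By \eqref{eq:tau}, the set of $z\in\mathcal N_n$ with $\|\tau_n(z)\|\le9e^{-\gamma n}$ has measure at least $1/2$. So it fills at least half of some arc $\{z_ne^{i\theta}:-2\delta_n<\theta<2\delta_n\}$. By Lemma \ref{lem:nonres}, $\tau_n(z_ne^{i\theta})$ is holomorphic and bounded by $\delta_n^{-1}$ in the complex disc $|\theta|<2\delta_n$. Hence (F2) gives $\|\tau_n(z)\|\le e^{-cn}$ for $|z-z_n|<\delta_n/2$.

By the Diophantine condition, Lemma \ref{lem:barrier} applies with some $m\le n^C$. Given a large $M$, we choose $n$ comparable to a small power of $M$ and obtain
\[
\|\chi_MU^t\chi_0\|\le Ct^4e^{-M^c},\qquad t\ge1.
\]
The same argument works to the left of the slab $\chi_0$, using the sequence $n\to-\infty$ in Lemma \ref{lem:green}(iii). Negative times follow by taking adjoints. By \eqref{eq:cov} we conclude that $\|U^t(y,x)\|\le C|t|e^{-L^c}$ whenever $|X(x)-X(y)|\ge L\ge1$. Lemma \ref{lem:cluster}(ii) now gives (c) for $N$ particles and closes the induction.
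\end{proof}

\section{Proof of localization and of the speed limit}\label{sec:rest}

\subsection{The center of mass}

\begin{proof}[Proof of part \textup{(b)}]
For large $n$ let $\ell=\lfloor\kappa n/6\rfloor$, and let $\theta_j$ be the functions from Lemma \ref{lem:concentration}. Then $|\theta_j'|\le Rn/2$. So the derivative of
\[
\Phi\mapsto2Rn\Phi+\theta_i(\Phi)-\theta_j(\Phi)
\]
lies between $Rn$ and $3Rn$. The set of $\Phi\in[0,2\pi)$ for which this function is within $2\ell^{-K}$ of $2\pi\bbZ$ thus has measure at most $C\ell^{-K}$. Summing over the pairs $(i,j)$ gives $C\ell^{4N-K}\le Cn^{-2}$. By the Borel--Cantelli lemma, for almost every $\Phi$ the sets $\Delta_\ell$ and $\omega^n\Delta_\ell$ are disjoint for all large $n$.

If $\Phi$ also satisfies (c), then Lemma \ref{lem:concentration} applies with $\Pi=\chi_0$. For $|h|\le1$ we get, using \eqref{eq:cov},
\[
\|\chi_nh(U)\chi_0\|\le\|\chi_nE(\Delta_\ell)\|+\|E(\bbT\setminus\Delta_\ell)\chi_0\|\le2\|E(\bbT\setminus\Delta_\ell)\chi_0\|\le Ce^{-n^c}.
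\]
Covariance and taking adjoints give (b).
\end{proof}

\subsection{Pure point spectrum}

\begin{proof}[Proof of part \textup{(a)}]
Fix $\Phi$ such that (b) holds for the walk and all its subsystems. By the Schur test, the operators $U^{-t}XU^t-X$ are bounded uniformly in $t$. They commute with $T$. Adding a weak cluster point of their Ces\`aro means to $X$, we obtain a self-adjoint operator $\tilde X$ with
\[
\tilde X-X\text{ bounded},\qquad U^*\tilde XU=\tilde X,\qquad T^{-1}\tilde XT=\tilde X+2N .
\]
Let $\CH^0$ be the spectral subspace of $\tilde X$ for $[0,2N)$, and let $\mathcal S$ be the spectrum of $U$ on $\CH^0$. The whole space is the orthogonal sum of the subspaces $T^k\CH^0$, on which $U$ has spectrum $e^{2iNk\Phi}\mathcal S$. It therefore suffices to show that $\mathcal S$ is countable. We do this by induction, defining $\tilde X_A$, $\CH_A^0$ and $\mathcal S_A$ for the subsystems in the same way.

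There are only countably many eigenvalues. Let $z\in\mathcal S$ not be one of them. Then there are unit vectors $\psi_n\in\CH^0$ with $(U-z)\psi_n\to0$. They tend weakly to zero, and $\|X\psi_n\|\le C$. By \eqref{eq:partition} it follows that $\xi_\pm\psi_n\to0$. For $N=1$ this is a contradiction.

For $N\ge2$ there is a splitting $\alpha=\{A,B\}$ such that, along a subsequence,
\[
\|\xi_\alpha\psi_n\|\ge c,\qquad(U_A\otimes U_B-z)\xi_\alpha\psi_n\to0,\qquad\|(\tilde X_A+\tilde X_B)\xi_\alpha\psi_n\|\le C .
\]
Hence $z$ lies in the spectrum of $U_A\otimes U_B$ restricted to a spectral subspace $|\tilde X_A+\tilde X_B|\le C'$. This subspace is contained in the sum of those $T_A^k\CH_A^0\otimes T_B^l\CH_B^0$ for which $m=2|A|k+2|B|l$ satisfies $|m|\le C'+2N$. So $z$ belongs to a finite union of the compact sets $e^{im\Phi}\mathcal S_A\mathcal S_B$. These sets are countable by the induction hypothesis, and so is $\mathcal S$.
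\end{proof}

\subsection{Rational fields}

\begin{proof}[Proof of Theorem \ref{thm:rational} for few-body walks]
Almost every $\Phi\in\CG$ is a density point of a set $\CG'$ of fields on which (b) holds with fixed constants. Fix such a $\Phi$. Let $n$ be large and choose $z_n\in\mathcal N_n$.

We regard $\tau_n$ as a function of a complex field $\Phi'$ and of $z$. For $|\Phi'-\Phi|\le1/n$ the operator $U_{(n)}$ changes by at most $Cn|\Phi'-\Phi|$. By Lemma \ref{lem:nonres}, $\tau_n$ is therefore holomorphic and bounded by $C/\delta_n$ on the polydisc
\[
|\Phi'-\Phi|<\delta_n':=c\delta_n/n,\qquad|z-z_n|<\delta_n .
\]
For $\Phi'\in\CG'$ and $1+\delta_n/4\le|z|\le2$, part (b) and \eqref{eq:tau} give $\|\tau_n\|\le C\delta_n^{-1}e^{-n^c}$. We apply (F2) first in $z$, on the radial diameter, and then in $\Phi'$, on the real diameter. This yields
\[
\|\tau_n\|\le e^{-n^c}\qquad\text{for }|\Phi'-\Phi|<\delta_n'/2,\quad|z-z_n|<\delta_n/2 .
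\]

Now let $\Phi'=2\pi p/m$ be as in the theorem, and take $n=\lfloor m^\beta\rfloor$ with $\beta>0$ small. Then $|\Phi'-\Phi|<\delta_n'/2$ for large $m$. The number $e^{2iR\Phi'}$ is a root of unity of order between $m/(2R)$ and $m$, so Lemma \ref{lem:barrier} applies at the field $\Phi'$. Together with the same argument on the left, it gives
\[
\|U_{\Phi'}^t(y,x)\|\le e^{-m^c}|t|\qquad\text{for }|X(x)-X(y)|\ge Cm .
\]
For almost every $\Phi$ this holds for all subsystems as well. By Lemma \ref{lem:cluster}(ii) and induction, $U_{\Phi'}$ is $(Cm,\varepsilon)$-confined with $\varepsilon=e^{-m^c}$. The Schur test then gives
\[
\|[x_j,U_{\Phi'}^t]\|\le Cm^{N+1}+C\varepsilon t^{N+2}.
\]
The left side is subadditive in $t$, so $v(U_{\Phi'})\le\max_j\|[x_j,U_{\Phi'}^t]\|/t$ for every $t\ge1$. Choosing $t=\lceil\varepsilon^{-1/(N+2)}\rceil$ and decreasing $c$ proves the claim. This completes the proof of Theorem \ref{thm:general}.
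\end{proof}

\appendix

\section{Shift-coin walks, split-step walks and CMV matrices}

We show that the models \eqref{eq:models} are few-body walks when $b\neq0$, after a relabeling of the sites and a diagonal gauge transformation. Neither operation affects the statements of Theorems \ref{thm:main} and \ref{thm:rational}.

Let $W$ be a finite-range unitary on $\ell^2(\bbZ;\bbC^d)$ that commutes with translation by two, and let $Y$ be the position operator. Then $V_A=\mathcal I_AW^{\otimes A}$ satisfies (A1)--(A3), where $\mathcal I_A$ is the interaction within $A$. Suppose that
\begin{equation}\label{eq:LU}
W=W_\uparrow W_\downarrow,
\end{equation}
where $W_\uparrow^{\pm1}$ are bounded and never decrease $Y$, and $W_\downarrow^{\pm1}$ are bounded and never increase $Y$. The compression of $V_A$ to $X_A\le0$ is then the product of the compressions of $\mathcal I_A$, $W_\uparrow^{\otimes A}$ and $W_\downarrow^{\otimes A}$. Each factor is inverted by the compression of its inverse. So \eqref{eq:LU} implies (A4). This argument only uses that $\mathcal I_A$ commutes with $X_A$.

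\emph{Shift-coin walks.} Put $Y=Q+P_-$, so that the site $n$ carries $\delta_n^+$ and $\delta_{n-1}^-$. A step from $Q=n$ to $Q=n'$ ends at $Y=(n+n'+1)/2$. Therefore
\[
e^{-i\Phi Q/2}\,\mathsf U_\Phi\,e^{i\Phi Q/2}=e^{-i\Phi/2}e^{i\Phi Y}S\mathsf C ,
\]
and the gauge transformation commutes with $\mathcal I$. Let $\zeta$ be the translation that raises $Y$ by one. In the basis $(\delta_n^+,\delta_{n-1}^-)$ we have
\[
S\mathsf C=\begin{bmatrix}a\zeta&b\\-\bar b&\bar a\zeta^{-1}\end{bmatrix}
=\begin{bmatrix}1&-a\zeta/\bar b\\0&1\end{bmatrix}\begin{bmatrix}0&1/\bar b\\-\bar b&\bar a\zeta^{-1}\end{bmatrix}.
\]
Both factors have determinant one, so this is a factorization \eqref{eq:LU}.

\emph{Split-step walks.} Put $Y=2Q+P_-$, which identifies the one-particle space with $\ell^2(\bbZ)$. With the Pauli matrix $\sigma_1$ we have $S_\pm=\zeta^{\pm1}\sigma_1$. Hence $\mathsf W_\Phi=e^{i\Phi Y}\mathcal L\mathcal M$, where
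\[
\mathcal M=\sigma_1\mathsf C,\qquad\mathcal L=\zeta\mathcal M\zeta^{-1}.
\]
This is the CMV form of the walk, cf.\ \cite{ACSW}. The operators $\mathcal M$ and $\mathcal L$ act on the pairs of sites $(2n,2n+1)$ and $(2n-1,2n)$, respectively, by $2\times2$ blocks with the non-zero diagonal entries $-\bar b$ and $b$. Gaussian elimination in each block gives $\mathcal L=\mathcal L_\uparrow\mathcal L_\downarrow$ and $\mathcal M=\mathcal M_\uparrow\mathcal M_\downarrow$, where $\mathcal L_\downarrow$ and $\mathcal M_\uparrow$ have unit diagonal. Both $\mathcal L_\downarrow-1$ and $\mathcal M_\uparrow-1$ map even sites to odd sites and annihilate odd sites, so $\mathcal L_\downarrow$ and $\mathcal M_\uparrow$ commute. Thus
\[
\mathcal L\mathcal M=(\mathcal L_\uparrow\mathcal M_\uparrow)(\mathcal L_\downarrow\mathcal M_\downarrow),
\]
which is \eqref{eq:LU}. Theorems \ref{thm:main} and \ref{thm:rational} therefore follow from Theorem \ref{thm:general}.

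\begin{thebibliography}{99}

\bibitem{ACS} H.~Abdul-Rahman, C.~Cedzich, G.~Stolz, \emph{Lieb--Robinson bounds for electric quantum walks}, arXiv:2611.20516.

\bibitem{ACSW} H.~Abdul-Rahman, C.~Cedzich, G.~Stolz, A.~H.~Werner, \emph{Exponential suppression of transport in electric quantum walks}, arXiv:2511.15664.

\bibitem{AS} H.~Abdul-Rahman, G.~Stolz, \emph{Exponentially decaying velocity bounds of quantum walks in periodic fields}, Commun. Math. Phys. 403 (2023), 1297--1327.

\bibitem{molecules} A.~Ahlbrecht, A.~Alberti, D.~Meschede, V.~B.~Scholz, A.~H.~Werner, R.~F.~Werner, \emph{Molecular binding in interacting quantum walks}, New J. Phys. 14 (2012), 073050.

\bibitem{AW} M.~Aizenman, S.~Warzel, \emph{Localization bounds for multiparticle systems}, Commun. Math. Phys. 290 (2009), 903--934.

\bibitem{BG} J.~Bourgain, M.~Goldstein, \emph{On nonperturbative localization with quasi-periodic potential}, Ann. of Math. 152 (2000), 835--879.

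\bibitem{BGVW} J.~Bourgain, F.~A.~Gr\"unbaum, L.~Vel\'azquez, J.~Wilkening, \emph{Quantum recurrence of a subspace and operator-valued Schur functions}, Commun. Math. Phys. 329 (2014), 1031--1067.

\bibitem{BK} J.~Bourgain, I.~Kachkovskiy, \emph{Anderson localization for two interacting quasiperiodic particles}, Geom. Funct. Anal. 29 (2019), 3--43.

\bibitem{BRS} J.~Breuer, E.~Ryckman, B.~Simon, \emph{Equality of the spectral and dynamical definitions of reflection}, Commun. Math. Phys. 295 (2010), 531--550.

\bibitem{Khrushchev} C.~Cedzich, F.~A.~Gr\"unbaum, L.~Vel\'azquez, A.~H.~Werner, R.~F.~Werner, \emph{A quantum dynamical approach to matrix Khrushchev's formulas}, Comm. Pure Appl. Math. 69 (2016), 909--957.

\bibitem{ewalks} C.~Cedzich, T.~Ryb\'ar, A.~H.~Werner, A.~Alberti, M.~Genske, R.~F.~Werner, \emph{Propagation of quantum walks in electric fields}, Phys. Rev. Lett. 111 (2013), 160601.

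\bibitem{CW} C.~Cedzich, A.~H.~Werner, \emph{Anderson localization for electric quantum walks and skew-shift CMV matrices}, Commun. Math. Phys. 387 (2021), 1257--1279.

\bibitem{CS} V.~Chulaevsky, Y.~Suhov, \emph{Multi-particle Anderson localisation: induction on the number of particles}, Math. Phys. Anal. Geom. 12 (2009), 117--139.

\bibitem{DHLV} W.~De~Roeck, A.~Hannani, A.~Lerose, N.~Vandenbosch, \emph{Stark localization of interacting particles}, arXiv:2602.23352.

\bibitem{Genske} M.~Genske, W.~Alt, A.~Steffen, A.~H.~Werner, R.~F.~Werner, D.~Meschede, A.~Alberti, \emph{Electric quantum walks with individual atoms}, Phys. Rev. Lett. 110 (2013), 190601.

\bibitem{Herman} M.~Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.

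\bibitem{Koosis} P.~Koosis, \emph{Introduction to $H_p$ Spaces}, 2nd ed., Cambridge University Press, 1998.

\bibitem{Kotani} S.~Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in: Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.

\bibitem{MS} S.~Marmi, D.~Sauzin, \emph{Quasianalytic monogenic solutions of a cohomological equation}, Mem. Amer. Math. Soc. 164 (2003).

\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Remling} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. 174 (2011), 125--171.

\bibitem{SKK} C.~Shang, D.~Kim, T.~Kuwahara, \emph{Dipole constraints on dynamical locality in Stark fermion chains}, arXiv:2612.05813.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

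\bibitem{Yafaev} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: General Theory}, American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
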